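\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{con}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Sharp $L^p$ estimates for maximal cone multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T^\la_*$ be the maximal operator formed from the truncated cone multipliers of order $\la$ and all apertures. We prove that it is bounded on $L^p(\R^3)$, $1<p<\infty$, if and only if
$\la>\max\{\frac3p-\frac32,\,0,\,\frac12-\frac2p\}$.
For $p\ge2$ this is the range conjectured by Chen, He, Li and Yan. In $\R^n$ we obtain the exact range for $p\le2$ and for $p\ge\frac{2n}{n-2}$, and we deduce the remaining cases from the local smoothing conjecture in $\R^{n-1}$. The main tool is a representation of the cone means as a planar Radon transform of a wave.
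\end{abstract}

\maketitle

\section{Introduction}

The Bochner--Riesz means of order $\la$ have the multipliers $(1-|\xi|^2/t^2)^\la_+$, $t>0$. In the plane, Carleson and Sj\"olin \cite{CS} showed that each of them is bounded on $L^4$ when $\la>0$, and Carbery \cite{Car} showed that their supremum in $t$ is bounded too. So for $p\ge2$ the passage to the maximal operator costs nothing. For $p<2$ it does have a cost \cite{Tao}.

The conical analogue in $\R^n$, $n\ge3$, is
$$
\tilde T^\la_t f(x)=\int_{\R^n}\Big(1-\frac{|\xi'|^2}{t^2\xi_n^2}\Big)^\la_+\wh f(\xi)e^{2\pi ix\cdot\xi}\,d\xi,\qquad \xi=(\xi',\xi_n).
$$
For a fixed aperture $t$, Stein \cite{St} conjectured that it has the $L^p$ range of the Bochner--Riesz operator in $\R^{n-1}$. After work of Mockenhaupt \cite{Mo}, Wolff \cite{Wo} and many others, this was proved for $|\frac1p-\frac12|\ge\frac1n$ by Bourgain and Demeter \cite{BD}, and for $n=3$ by Guth, Wang and Zhang \cite{GWZ}.

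\medskip

This paper concerns the analogue of Carbery's theorem for cones. Fix a smooth $\psi\ge0$, supported in $[\frac12,2]$, with $\sum_{L\in\Z}\psi(2^{-L}\tau)=1$ for $\tau>0$. Put
$$
T^\la_t=\tilde T^\la_t\,\psi(D_n),\qquad T^\la_*f=\sup_{t>0}|T^\la_tf|,\qquad \tilde T^\la_*f=\sup_{t>0}|\tilde T^\la_tf|.
$$
These operators were introduced by Chen, He, Li and Yan \cite{CHLY}. Adapting the weighted method of \cite{CRV}, they proved that $T^\la_tf$ converges almost everywhere for $f\in L^p$, $p\ge2$, when $\la>\max\{n(\frac12-\frac1p)-\frac12,0\}$. They also showed that $T^\la_*$ is bounded on $L^2$ for $\la>0$, and on every $L^p$, $1<p<\infty$, for $\la>\frac n2$. They made the following conjecture.

\begin{con}[\cite{CHLY}]
For $p\ge2$, the maximal cone operator is bounded on $L^p(\R^n)$ whenever $\la>\max\{(n-1)(\frac12-\frac1p)-\frac12,0\}$.
\end{con}

To our knowledge this range had not been reached for any $n\ge3$ and $2<p<\infty$. Related square functions were recently estimated in \cite{RSSZ} for $n=2$, where the cone has no curvature. Define
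$$
\la_n(p)=\begin{cases} n\big(\frac1p-\frac12\big),&1<p\le2,\\[2pt]
\max\big\{(n-1)\big(\frac12-\frac1p\big)-\frac12,\ 0\big\},&2\le p<\infty.\end{cases}
$$

\begin{thm}\label{t1}
Let $n\ge3$, $1<p<\infty$ and $\la\ge0$. Suppose that $n=3$, or $p\le2$, or $p\ge\frac{2n}{n-2}$. Then $T^\la_*$ is bounded on $L^p(\R^n)$ if and only if $\la>\la_n(p)$. This condition is necessary for all $n$ and $p$.
\end{thm}

In particular $T^\la_*$ is bounded on $L^4(\R^3)$ for every $\la>0$. Whenever $T^\la_*$ is bounded on $L^p$, the usual density argument gives $T^\la_tf\to\psi(D_n)f$ almost everywhere as $t\to\infty$, for all $f\in L^p$.

\begin{rmk}
In \cite[Section 7.2]{CHLY} it is also conjectured that $\la>\frac{n-2}2$ suffices for all $1<p<\infty$. Theorem~\ref{t1} shows that this fails for $p<\frac n{n-1}$, and that the threshold $\frac n2$ obtained there is the correct one.
\end{rmk}

The case $p>2$ comes from a general implication. We say that $LS(p,\sigma)$ holds in $\R^d$ if
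$$
\Big(\int_1^2\|e^{is\sqrt{-\Delta}}g\|^p_{L^p(\R^d)}\,ds\Big)^{1/p}\le C\|(1-\Delta)^{\sigma/2}g\|_{L^p(\R^d)}.
$$

\begin{thm}\label{t2}
Let $n\ge3$, $2<p<\infty$ and $\sigma>0$. If $LS(p,\sigma)$ holds in $\R^{n-1}$, then $T^\la_*$ is bounded on $L^p(\R^n)$ for every $\la>\sigma$.
\end{thm}

Sogge's local smoothing conjecture \cite{So} asserts that $LS(p,\sigma)$ holds in $\R^{n-1}$ for all $2<p<\infty$ and $\sigma>\la_n(p)$. We use two published cases of it:
\begin{equation}\label{known}
n=3,\ 2<p<\infty\quad\text{\cite{GWZ}},\qquad\qquad n\ge3,\ p\ge\tfrac{2n}{n-2}\quad\text{\cite{BD}}.
\end{equation}

\begin{rmk}
The preprint \cite[Theorem 1.1]{OAI} states that $LS(3,\sigma)$ holds in $\R^3$ for all $\sigma>0$. By interpolation this is Sogge's conjecture in $\R^3$. Granting it, Theorem~\ref{t1} holds for $n=4$ and all $1<p<\infty$.

For $n\ge5$ and $2<p<\frac{2n}{n-2}$ our result is conditional, although every partial local smoothing estimate, such as those in \cite{GHLW}, transfers through Theorem~\ref{t2}. The full range would imply the Bochner--Riesz conjecture in $\R^{n-1}$. An announcement of Sogge's conjecture in all dimensions is reported in \cite{Wa}; we have not verified it and do not use it.
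\end{rmk}

In \cite{CHLY} the conjecture is worded for the untruncated operator $\tilde T^\la_*$. In that form it fails for all $\la$ and $p$, as a lemma of Karagulyan shows (Section~\ref{s71}). The failure has nothing to do with the singularity on the cone, and it disappears when a smooth term is subtracted. Fix an even $\varphi\in C_c^\infty(\R)$ with $\varphi(0)=1$, and let $\Phi_t$ have the multiplier $\varphi(|\xi'|/(t|\xi_n|))$.

\begin{thm}\label{t3}
Let $n\ge3$. Assume either that $1<p\le2$ and $\la>\la_n(p)$, or that $2<p<\infty$, $\la>\sigma>0$ and $LS(p,\sigma)$ holds in $\R^{n-1}$. Then
\begin{equation}\label{main}
\Big\|\sup_{t>0}|\tilde T^\la_tf-\Phi_tf|\Big\|_p\le C\|f\|_p,
\end{equation}
and $\big\|\sup_{1\le t\le2}|\tilde T^\la_tf|\big\|_p\le C\|f\|_p$.
\end{thm}

We describe the idea. Let $A_t$ be the part of $T^\la_t$ at distance $1/R$ from the cone, normalized to have a bounded symbol. In \cite{Car}, \cite{CRV} and \cite{CHLY} the supremum in $t$ is controlled by a square function. That route cannot give the conjectured range, because the square function is too large (Section~\ref{s72}). We take the $L^p$ norm in $t$ instead, and show that averaging over apertures gains a factor $R^{-1/p}$. This is exactly what the Sobolev embedding then loses.

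To see the gain, let $U_s(x',y)$ be the half-wave at time $s$, in the variable $x'$, with data $f(\cdot,y)$. Roughly,
$$
A_tf(x',x_n)\approx\frac1R\int_{|s|\le R}U_s(x',x_n-ts)\,ds.
$$
The wave does not depend on $t$. For fixed $x'$ the right side is a Radon transform in the $(s,y)$-plane, with $(t,x_n)$ parametrizing the lines. The gain comes from Plancherel's theorem for this transform, and curvature enters only through local smoothing.

Expanding a multiplier in waves, and trading an $L^p$ average for a supremum, are standard devices; see \cite{MSS} and \cite{HNS}. The summation over scales in Section~\ref{s5} follows Seeger \cite{Se}. The new step is the use of the Radon transform to treat all apertures at once.

In Section~\ref{s2} we decompose the multiplier, and in Section~\ref{s3} we express the pieces through waves. Section~\ref{s4} contains the key estimate. The maximal inequalities for the pieces are proved in Section~\ref{s5} and the theorems in Section~\ref{s6}. Section~\ref{s7} collects some remarks.

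\medskip
\noindent{\bf Notations}

Implicit constants in $\les$ never depend on $f$, $t$ or $R$. The exponent $N$ is as large as we wish.

We write $m(D)$ for the operator with multiplier $m$, and $D=(D',D_n)$. Thus $e^{2\pi is|D'|}=e^{is\sqrt{-\Delta}}$ in the variable $x'$.

$M$ is the Hardy--Littlewood maximal operator, and $M_S$ is the composition of the Hardy--Littlewood operators in $x'$ and in $x_n$.

We fix $\chi\in C_c^\infty((\frac18,8))$ with $\chi=1$ on $[\frac14,6]$.

Boundedness means an inequality for Schwartz functions. Let $\mathcal S_0$ consist of those $f$ for which $\wh f$ is smooth and compactly supported in $\{\xi'\neq0,\ \xi_n\ne0\}$. Every Schwartz $f$ has Littlewood--Paley truncations $f_j\in\mathcal S_0$ with $\|f_j\|_p\les\|f\|_p$ and $\wh{f_j}\to\wh f$ in $L^1$. By Fatou's lemma it suffices to prove our maximal inequalities on $\mathcal S_0$.

\section{Decomposing the multiplier}\label{s2}

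For $R\ge4$, an \emph{$R$-bump} is a smooth function $a$ supported in $[1-\frac2R,1+\frac2R]$ with $|a^{(k)}|\le C_kR^k$ for all $k$. Our constants may depend on the $C_k$. Given such an $a$, set
$$
\tilde A_t=a\Big(\frac{|D'|}{t|D_n|}\Big),\qquad A_{t,L}=\tilde A_t\,\psi(2^{-L}|D_n|),\qquad A_t=A_{t,0},
$$
and $\tilde A_*f=\sup_{t>0}|\tilde A_tf|$.

\begin{lm}\label{red}
Let $0\le\gamma<\la$. If $\|\tilde A_*f\|_p\les R^\gamma\|f\|_p$ for all $R\ge4$ and all $R$-bumps, then \eqref{main} holds.
\end{lm}

\begin{proof}
For $j\ge2$ the function $a_j(r)=2^{j\la}(1-r^2)^\la_+\psi(2^j(1-r))$ is a $2^j$-bump. For $r\ge0$,
\begin{equation}\label{dec}
(1-r^2)^\la_+-\varphi(r)=h(r)+\sum_{j\ge2}2^{-j\la}a_j(r),
\end{equation}
where $h$ is smooth and compactly supported on $[0,\infty)$, and $h(0)=0$. Choose $\psi_1\in C_c^\infty((\frac12,\frac32))$ with $\sum_{i\in\Z}\psi_1(2^ir)=1$ for $r>0$. Then
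$$
h(r)=\sum_{i\ge i_0}2^{-i}b_i(2^ir),\qquad b_i(r)=2^ih(2^{-i}r)\psi_1(r),
$$
and the $b_i$ are $4$-bumps with uniform constants. Replacing $b_i(r)$ by $b_i(2^ir)$ only rescales $t$. Both series can therefore be summed.
\end{proof}

The function $a^\flat(r)=ra'(r)/R$ is again an $R$-bump. We mark the operators associated with it by $\flat$, so that
\begin{equation}\label{der}
t\,\partial_t\tilde A_t=-R\,\tilde A^\flat_t.
\end{equation}
Let $\tilde Gf=(\int_0^\infty|\tilde A_tf|^2\frac{dt}t)^{1/2}$. For $f\in\mathcal S_0$ we have $\tilde A_tf=0$ for small $t$, so \eqref{der} gives
\begin{equation}\label{sob2}
(\tilde A_*f)^2\le2R\,\tilde Gf\cdot\tilde G^\flat f.
\end{equation}
Since $\int_0^\infty|a(r)|^2\frac{dr}r\les R^{-1}$, Plancherel's theorem yields
\begin{equation}\label{L2}
\|\tilde Gf\|_2\les R^{-1/2}\|f\|_2,\qquad \|\tilde A_*f\|_2\les\|f\|_2.
\end{equation}

\section{Reduction to the wave equation}\label{s3}

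Write $A_t=A_t^++A_t^-$ according to the sign of $\xi_n$. The two terms are interchanged by reflection in $x_n$, so it is enough to study $A_t^+$. Put
$$
U_s=e^{2\pi is|D'|}\chi(|D'|)f.
$$

\begin{lm}\label{rep}
There is a function $k$ on $\R^2$, independent of $t$, with
\begin{equation}\label{kb}
|k(s,s')|\les R^{-1}(1+|s|/R)^{-N}(1+|s'|)^{-N},
\end{equation}
such that for $1\le t\le2$
\begin{equation}\label{id}
A^+_tf(x)=\iint k(s,s')\,\big[\psi(D_n)U_s\big](x',x_n-ts+ts')\,ds\,ds'.
\end{equation}
\end{lm}

\begin{proof}
Let $H(z,u)=a(1+z/u)\chi(u)$. It is supported where $|z|\le16/R$ and $\frac18\le u\le8$. A derivative in $u$ that falls on $a$ produces a factor $O(R|z|)=O(1)$. Hence $|\partial_z^i\partial_u^lH|\les R^i$, and $k=\wh H$ satisfies \eqref{kb}.

On the support of the multiplier of $A_t^+$ we have $\frac12\le t\xi_n\le4$ and $\frac14\le|\xi'|\le6$. This multiplier therefore equals
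$$
\chi(|\xi'|)\psi(\xi_n)H(|\xi'|-t\xi_n,\,t\xi_n).
$$
By Fourier inversion the last factor is
$$
\iint k(s,s')\,e^{2\pi is|\xi'|}\,e^{2\pi i(-ts+ts')\xi_n}\,ds\,ds',
$$
which gives \eqref{id}.
\end{proof}

\begin{lm}\label{ls}
Suppose that $LS(p,\sigma)$ holds in $\R^{n-1}$, with $\sigma>0$. Then for $S\ge1$
$$
\int_{|s|\le S}\|U_s\|^p_{L^p(\R^n)}\,ds\les S^{1+\sigma p}\|f\|_{L^p(\R^n)}^p.
$$
\end{lm}

\begin{proof}
Fix $y$, and let $g=\chi(|D'|)f(\cdot,y)$. The function $g(S\,\cdot)$ has frequencies of size about $S$. Applying $LS(p,\sigma)$ to it and rescaling, we get
$$
\int_S^{2S}\|U_s(\cdot,y)\|_p^p\,ds\les S^{1+\sigma p}\|f(\cdot,y)\|_p^p.
$$
Negative times follow by complex conjugation. For $|s|\le1$ the kernels of $e^{2\pi is|D'|}\chi(|D'|)$ are bounded in $L^1$. Sum over dyadic intervals and integrate in $y$.
\end{proof}

We also need two bounds for the kernel $K_t$ of $A_t$.

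\begin{lm}\label{ker}
For $1\le t\le2$,
\begin{equation}\label{k1}
|K_t(x)|+|\nabla K_t(x)|\les(1+|x|/R)^{-n-1}.
\end{equation}
Moreover,
\begin{equation}\label{k2}
\Big(\int_1^2|K_t(x)|^2dt\Big)^{1/2}\les\omega_R(x):=R^{-1}(1+|x|)^{-\frac{n-1}2}(1+|x|/R)^{-n-1}.
\end{equation}
\end{lm}

\begin{proof}
The multiplier of $A_t$ is supported in a fixed ball, and its derivatives of order $l$ are $O(R^l)$. Integration by parts gives \eqref{k1}.

By stationary phase, the kernel $W_s$ of $e^{2\pi is|D'|}\chi(|D'|)$ on $\R^{n-1}$ obeys the standard bound
$$
|W_s(x')|\les(1+|s|)^{-\frac{n-2}2}\big(1+\big||x'|-|s|\big|\big)^{-N}.
$$
By \eqref{id}, the kernel of $A_t^+$ is $\iint k(s,s')W_s(x')\check\psi(x_n-ts+ts')\,ds\,ds'$. The rapid decay in $|x'|-|s|$ and in $s'$ lets us replace $|s|$ by $|x'|$, and $s'$ by $0$, in the other factors. Thus
$$
|K_t(x)|\les R^{-1}(1+|x'|)^{-\frac{n-2}2}(1+|x'|/R)^{-N}\big(1+\big||x_n|-t|x'|\big|\big)^{-N}.
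$$
If $|x_n|>3|x'|$, the last factor is $O((1+|x|)^{-N})$. Otherwise $|x|\les|x'|$, and the $L^2$ norm of that factor over $1\le t\le2$ is $O((1+|x'|)^{-1/2})$. This proves \eqref{k2}.
\end{proof}

\section{A Radon transform lemma}\label{s4}

For a bounded integrable function $\kappa$ on $\R$ and a function $V$ on $\R^2$, define
$$
\mathcal R_\kappa V(t,y)=\int_\R\kappa(s)\,\big[\check\psi*V(s,\cdot)\big](y-ts)\,ds.
$$

\begin{lm}\label{radon}
For $2\le p<\infty$,
$$
\iint_{\R^2}|\mathcal R_\kappa V(t,y)|^p\,dt\,dy\les\|\kappa\|_1^{p-2}\iint_{\R^2}|\kappa(s)|^2|V(s,y)|^p\,ds\,dy,
$$
with a constant independent of $\kappa$.
\end{lm}

\begin{proof}
Let $\wh V(s,\tau)$ be the Fourier transform of $V$ in $y$. The Fourier transform of $\mathcal R_\kappa V$ in $y$ is
$$
\psi(\tau)\int\kappa(s)\wh V(s,\tau)e^{-2\pi ist\tau}\,ds.
$$
This is a Fourier transform in $s$, evaluated at $t\tau$. Two applications of Plancherel's theorem give
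$$
\|\mathcal R_\kappa V\|_2^2=\iint\frac{\psi(\tau)^2}{\tau}\,|\kappa(s)|^2|\wh V(s,\tau)|^2\,ds\,d\tau\les\iint|\kappa(s)|^2|V(s,y)|^2\,ds\,dy.
$$
Also $\|\mathcal R_\kappa V\|_\infty\le\|\check\psi\|_1\|\kappa\|_1\|V\|_\infty$. The lemma follows from the Riesz--Thorin theorem, with the measure $|\kappa(s)|^2\,ds\,dy$ on the domain.
\end{proof}

The next proposition is the key estimate.

\begin{prop}\label{key}
Suppose that $2<p<\infty$, $\sigma>0$ and $LS(p,\sigma)$ holds in $\R^{n-1}$. Then
\begin{equation}\label{avg}
\Big(\int_1^2\|A_tf\|_p^p\,dt\Big)^{1/p}\les R^{\sigma-\frac1p}\|f\|_p
\end{equation}
and
\begin{equation}\label{loc}
\Big\|\sup_{1\le t\le2}|A_tf|\Big\|_p\les R^\sigma\|f\|_p.
\end{equation}
\end{prop}

\begin{proof}
Put $V_{x'}(s,y)=U_s(x',y)$. Then \eqref{id} reads
$$
A_t^+f(x)=\int\mathcal R_{k(\cdot,s')}V_{x'}(t,\,x_n+ts')\,ds'.
$$
For fixed $s'$, the map $(t,x_n)\mapsto(t,x_n+ts')$ preserves Lebesgue measure. We apply Minkowski's inequality in $s'$, use Lemma~\ref{radon} for each $x'$, and integrate in $x'$. This gives
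$$
\Big(\int_1^2\|A_t^+f\|_p^p\,dt\Big)^{1/p}\les\int\Big(\|k(\cdot,s')\|_1^{p-2}\int|k(s,s')|^2\|U_s\|_p^p\,ds\Big)^{1/p}ds'.
$$
By \eqref{kb} we have $\|k(\cdot,s')\|_1\les(1+|s'|)^{-N}$. So the $p$-th power of the right side is at most a constant times
$$
R^{-2}\int(1+|s|/R)^{-2N}\|U_s\|_p^p\,ds\les R^{-2}R^{1+\sigma p}\|f\|_p^p,
$$
where we used Lemma~\ref{ls} with $S=2^iR$, $i\ge0$. This proves \eqref{avg}.

For $F\in C^1([1,2])$, the fundamental theorem of calculus and Young's inequality give
$$
\sup_{[1,2]}|F|^p\les R\int_1^2|F|^p\,dt+R^{1-p}\int_1^2|F'|^p\,dt.
$$
By \eqref{der}, it follows that
$$
\sup_{1\le t\le2}|A_tf|^p\les R\int_1^2\big(|A_tf|^p+|A_t^\flat f|^p\big)\,dt.
$$
Now \eqref{loc} follows from \eqref{avg}, applied to $a$ and to $a^\flat$.
\end{proof}

\section{Maximal estimates}\label{s5}

We now pass to all apertures and all sizes of $\xi_n$.

\begin{prop}\label{big}
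Under the hypotheses of Proposition~\ref{key},
$$
\|\tilde A_*f\|_p\les R^\sigma(\log R)\,\|f\|_p.
$$
\end{prop}

\begin{proof}
Let $f\in\mathcal S_0$.

\medskip
\noindent{\bf Step 1: apertures in $[1,2]$.}
Let $B=C([1,2])$, and let $F_L(x)\in B$ be the function $t\mapsto A_{t,L}f(x)$. Only finitely many $F_L$ are nonzero, and we keep only those indices. Their sum $F$ satisfies $\|F(x)\|_B=\sup_{1\le t\le2}|\tilde A_tf(x)|$.

The kernel of $A_{t,L}$ is $2^{Ln}K_t(2^Lx)$, so \eqref{loc} holds for each $A_{t,L}$. Put $\Theta=(\sum_L\|F_L\|_B^p)^{1/p}$. Since $p\ge2$, Littlewood--Paley theory gives
\begin{equation}\label{theta}
\|\Theta\|_p^p\les R^{\sigma p}\sum_L\|\chi(2^{-L}|D_n|)f\|_p^p\les R^{\sigma p}\|f\|_p^p.
\end{equation}

We claim that the Fefferman--Stein sharp function of $\|F\|_B$ satisfies
\begin{equation}\label{sharp}
(\|F\|_B)^\#\les(\log R)\,M\Theta+\big(M(|f|^2)\big)^{1/2}.
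\end{equation}
Let $Q$ be a cube containing $x$, with side comparable to $2^{-L_0}$. Let $\ell$ be the least integer with $2^\ell\ge R^{n+1}$. Split $F=F^1+F^2+F^3$, where the three terms are the sums over
$$
L<L_0-\ell,\qquad|L-L_0|\le\ell,\qquad L>L_0+\ell.
$$

For $y\in Q$, the gradient bound in \eqref{k1} gives
$$
\|F^1(y)-F^1(x)\|_B\les\sum_{L<L_0-\ell}2^{L-L_0}R^nMf(x)\les Mf(x).
$$
The average of $\|F^2\|_B$ over $Q$ is $O(\ell\,M\Theta(x))$.

In $F^3$ we split $f=f1_{3Q}+f1_{\R^n\setminus3Q}$. By \eqref{L2} and density, the operator defining $F^3$ is bounded from $L^2$ to $L^2(B)$. So the first part of $f$ contributes $O((M(|f|^2)(x))^{1/2})$ to the average over $Q$. By \eqref{k1}, the second part contributes, at every point of $Q$, at most a constant times
$$
\sum_{L>L_0+\ell}R^{n+1}2^{-L}\int_{\R^n\setminus3Q}\frac{|f(z)|}{|x-z|^{n+1}}\,dz\les R^{n+1}2^{-\ell}Mf(x)\le Mf(x).
$$
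Comparing $\|F\|_B$ on $Q$ with the constant $\|F^1(x)\|_B$, we obtain \eqref{sharp}.

The function $\|F\|_B$ belongs to $L^2$, and $p>2$. Hence the sharp function theorem \cite{FS}, with \eqref{theta} and \eqref{sharp}, yields
\begin{equation}\label{step1}
\Big\|\sup_{1\le t\le2}|\tilde A_tf|\Big\|_p\les R^\sigma(\log R)\|f\|_p.
\end{equation}

\medskip
\noindent{\bf Step 2: all apertures.}
A dilation in $x'$ shows that \eqref{step1} holds with $[2^k,2^{k+1}]$ in place of $[1,2]$. For $t$ in that interval, $\tilde A_t=\tilde A_tP_k$, where $P_k=\chi(2^{-k}|D'|/|D_n|)$. The symbols of the operators $\sum_k\pm P_k$ satisfy
$$
|\partial_{\xi'}^\alpha\partial_{\xi_n}^lm(\xi)|\les|\xi'|^{-|\alpha|}|\xi_n|^{-l},
$$
uniformly in the signs. The Marcinkiewicz multiplier theorem and Khintchine's inequality give
$$
\sum_k\|P_kf\|_p^p\le\Big\|\Big(\sum_k|P_kf|^2\Big)^{1/2}\Big\|_p^p\les\|f\|_p^p.
$$
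The proposition follows, because
$$
(\tilde A_*f)^p\le\sum_k\sup_{2^k\le t\le2^{k+1}}|\tilde A_tP_kf|^p.\qedhere
$$
\end{proof}

For $p\le2$ the square function is enough.

\begin{prop}\label{small}
For $1<p\le2$ and $\epsilon>0$,
$$
\|\tilde A_*f\|_p\les R^{n(\frac1p-\frac12)+\epsilon}\|f\|_p.
$$
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{Gq}
\|\tilde Gf\|_q\les R^{\frac{n-1}2}\|f\|_q,\qquad1<q<\infty.
\end{equation}
Let $f_{i,L}=\chi(2^{-i}|D'|)\chi(2^{-L}|D_n|)f$. For $2^k\le t\le2^{k+1}$ we have $A_{t,L}f=A_{t,L}f_{k+L,L}$, and the kernel of $A_{t,L}$ is
$$
2^{(k+L)(n-1)+L}K_{2^{-k}t}(2^{k+L}x',2^Lx_n).
$$
The function $\omega_R$ in \eqref{k2} is radially decreasing, with integral $O(R^{(n-1)/2})$. By Minkowski's inequality,
$$
\Big(\int_{2^k}^{2^{k+1}}|A_{t,L}f|^2\frac{dt}t\Big)^{1/2}\les R^{\frac{n-1}2}M_Sf_{k+L,L}.
$$
The Littlewood--Paley inequality in $x_n$, for functions with values in $L^2(dt/t)$, now gives
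$$
\|\tilde Gf\|_q\les\Big\|\Big(\sum_L\int_0^\infty|A_{t,L}f|^2\frac{dt}t\Big)^{1/2}\Big\|_q\les R^{\frac{n-1}2}\Big\|\Big(\sum_{i,L}(M_Sf_{i,L})^2\Big)^{1/2}\Big\|_q.
$$
Then \eqref{Gq} follows from the vector-valued maximal inequality in each of $x'$ and $x_n$, and the two-parameter Littlewood--Paley inequality.

Interpolating \eqref{Gq}, for $q$ close to $1$, with \eqref{L2}, we get
$$
\|\tilde Gf\|_p\les R^{n(\frac1p-\frac12)-\frac12+\epsilon}\|f\|_p.
$$
The same holds for $\tilde G^\flat$, and \eqref{sob2} finishes the proof.
\end{proof}

\section{Proof of main results}\label{s6}

\begin{proof}[Proof of Theorem~\ref{t3}]
Inequality \eqref{main} follows from Lemma~\ref{red}, with Proposition~\ref{big} if $p>2$ and Proposition~\ref{small} if $p\le2$. For the second assertion, note that
$$
\sup_{1\le t\le2}|\Phi_tf|\le|\Phi_1f|+\int_1^2|\partial_t\Phi_tf|\,dt.
$$
The multipliers on the right are homogeneous of degree zero and smooth away from the origin, uniformly in $t\in[1,2]$. They are therefore uniformly bounded on $L^p$.
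\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The kernel of $\Phi_t\psi(D_n)$ is $t^{n-1}J(tx',x_n)$ for a fixed Schwartz function $J$. Hence
\begin{equation}\label{trunc}
T^\la_*f\le CM_Sf+\sup_{t>0}\big|(\tilde T^\la_t-\Phi_t)\psi(D_n)f\big|,
\end{equation}
and we apply \eqref{main} to $\psi(D_n)f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
For $p\le2$, sufficiency follows from \eqref{trunc} and Theorem~\ref{t3}. In the other cases it follows from Theorem~\ref{t2} and \eqref{known}. We turn to necessity.

Let $p>2$, and suppose that $T_1^\la$ is bounded on $L^p(\R^n)$. Then almost every slice $\xi_n=\mathrm{const}$ of its multiplier is an $L^p(\R^{n-1})$ multiplier \cite{dL,Jo}. Hence $(1-|\xi'|^2)^\la_+$ is one. This forces $\la>(n-1)(\frac12-\frac1p)-\frac12$ by \cite{He}, and $\la>0$ by \cite{Fe}.

Let $p\le2$. Take a Schwartz function $f$ with $\wh f=1$ on the ball of radius $10$. For $1\le t\le2$,
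$$
T^\la_tf(x)=\int\psi(\tau)(t\tau)^{n-1}\mathcal K(t\tau|x'|)\,e^{2\pi ix_n\tau}\,d\tau,
$$
where $\mathcal K(|x'|)$ is the Bochner--Riesz kernel in $\R^{n-1}$. The asymptotics of Bessel functions give, with a constant $c\neq0$,
$$
\mathcal K(r)=r^{-\frac n2-\la}\big(c\,e^{-2\pi ir}+\bar c\,e^{2\pi ir}\big)+O(r^{-\frac n2-\la-1}),\qquad r\ge1.
$$
Let $|x'|\le x_n\le2|x'|$, with $|x|$ large, and choose $t=x_n/|x'|$. The first exponential then cancels $e^{2\pi ix_n\tau}$, and it contributes
$$
c\,|x'|^{-\frac n2-\la}\int\psi(\tau)(t\tau)^{\frac n2-1-\la}\,d\tau.
$$
The second exponential contributes $O(|x|^{-N})$, by integration by parts. So $T^\la_*f(x)\gtrsim|x|^{-n/2-\la}$ for all large $x$ in a solid cone. If $T^\la_*f\in L^p$, then $(\frac n2+\la)p>n$, that is, $\la>\la_n(p)$.
\end{proof}

\section{Remarks}\label{s7}

\subsection{}\label{s71}
We explain why $\tilde T^\la_*$ is unbounded on every $L^p$. This is a direct application of a construction of Karagulyan \cite{Ka1,Ka2}, and a similar phenomenon appears in \cite{GRSY}.

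By \cite[Section 2]{Ka2}, given $\nu=2^m$ with $m\ge10$, and disjoint open sectors $S_2,\dots,S_\nu$ in the plane, there are trigonometric polynomials $Q_i$ with spectrum in $S_i$ and the following properties. Their sum $Q$ satisfies $\|Q\|_\infty\les1$, and $\max_l|\sum_{i\le l}Q_i|\gtrsim\sqrt m$ on a subset of $\mathbb T^2$ of measure $\gtrsim1$.

Take $S_i=\{k:k_2>0,\ \nu^i<k_1/k_2<2\nu^i\}$ and $t_l=\nu^{l+1/2}$. On $S_i$, the function $(1-k_1^2/(t_lk_2)^2)^\la_+$ equals $1+O(1/\nu)$ if $i\le l$, and it vanishes if $i>l$. Applied to $Q$, these multipliers therefore reproduce the sums $\sum_{i\le l}Q_i$. The maximum over $l$ of the errors has $L^2$ norm $O(\nu^{-1/2})$.

Now test $\tilde T^\la_*$ on $Q(x_1,x_n)\phi(\epsilon x)$, where $0\ne\wh\phi\in C_c^\infty$, and let $\epsilon\to0$. The multipliers are continuous at the frequencies of $Q$, so the norm of $\tilde T^\la_*$ on $L^p$ is $\gtrsim\sqrt m$ for every $m$.

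\subsection{}\label{s72}
The exponent $n(\frac12-\frac1p)-\frac12$ in \cite{CHLY} is the limit of what the square function can give for the $L^p$ problem. Let $R$ be a large integer, and let $a(r)=a_0(R(r-1))$ with a fixed smooth $a_0\ge0$, not identically zero, supported in $[-2,2]$. For $p\ge2$, let $C_R$ be the norm on $L^p$ of $f\mapsto(\int_1^2|A_t^+f|^2dt)^{1/2}$. We claim that
\begin{equation}\label{low}
C_R\gtrsim R^{n(\frac12-\frac1p)-1}.
\end{equation}

If $|h|\le1$, the multiplier operator $\int_1^2h(t)A_t^+dt$ has norm at most $C_R$ on $L^p$, and hence on $L^{p'}$. Divide $[1,2]$ into intervals $I$ of length $1/R$, and let $h$ be an independent random sign on each. Writing $K_t^+$ for the kernel of $A_t^+$, and testing on the function $f$ used in the proof of Theorem~\ref{t1}, we get
$$
\Big\|\Big(\sum_I\Big|\int_IK_t^+\,dt\Big|^2\Big)^{1/2}\Big\|_{p'}\les C_R.
$$
Fix a small $c>0$. Let $cR/2\le|x'|\le cR$, and suppose that $t$ and $x_n/|x'|$ lie in the same $I$. In polar coordinates, $K^+_t(x)$ is a nonzero constant times
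$$
|x'|^{-\frac{n-2}2}\iint a(r)\psi(\tau)(t\tau)^{\frac n2}r^{\frac{n-2}2}e^{2\pi i\tau(x_n-rt|x'|)}\,dr\,d\tau,
$$
up to an error $O(R^{-1}|x'|^{-n/2})$. The phase is $O(c)$. So $|\int_IK_t^+(x)\,dt|\gtrsim R^{-1-n/2}$, and these points $x$ fill a set of measure $\gtrsim R^n$. This proves \eqref{low}.

Passing to the supremum through \eqref{sob2} costs a further $R^{1/2}$. For $n=3$ and $p=4$, the square function thus gives at best $\la>\frac14$, whereas the true range is $\la>0$. On the other hand, \eqref{avg} and H\"older's inequality show that \eqref{low} is sharp, up to $R^\epsilon$, whenever $p\ge\frac{2(n-1)}{n-2}$ and Sogge's conjecture holds at $p$. This includes $n=3$, $p\ge4$.

\subsection{}
For the truncated operator nothing is lost in passing from local smoothing to the maximal inequality. Indeed, Step 2 of Proposition~\ref{big}, applied to \eqref{loc}, gives $\|\sup_{t>0}|A_tf|\|_p\les R^\sigma\|f\|_p$.

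Heo, Nazarov and Seeger \cite{HNS} proved $LS(p,\sigma)$ in $\R^{n-1}$ at the endpoint $\sigma=\la_n(p)$, when $n\ge5$ and $p>\frac{2(n-2)}{n-4}$. In this open range $\la_n(p)$ is an affine function of $1/p$. Bourgain's interpolation lemma \cite{Bo}, applied to the series in \eqref{dec}, then shows that $T_*^{\la_n(p)}$ is of restricted weak type $(p,p)$ for these $n$ and $p$.

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985), 499--502.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{Car} A. Carbery, \emph{The boundedness of the maximal Bochner--Riesz operator on $L^4(\R^2)$}, Duke Math. J. 50 (1983), 409--416.

\bibitem{CRV} A. Carbery, J. L. Rubio de Francia and L. Vega, \emph{Almost everywhere summability of Fourier integrals}, J. London Math. Soc. 38 (1988), 513--524.

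\bibitem{CS} L. Carleson and P. Sj\"olin, \emph{Oscillatory integrals and a multiplier problem for the disc}, Studia Math. 44 (1972), 287--299.

\bibitem{CHLY} P. Chen, D. He, X. Li and L. Yan, \emph{On pointwise convergence of cone multipliers}, arXiv:2405.02607.

\bibitem{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{GHLW} S. Gan, D. He, X. Li and S. Wu, \emph{On local smoothing estimates for wave equations}, arXiv:2502.05973.

\bibitem{GRSY} S. Guo, J. Roos, A. Seeger and P.-L. Yung, \emph{A maximal function for families of Hilbert transforms along homogeneous curves}, Math. Ann. 377 (2020), 69--114.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. 192 (2020), 551--581.

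\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. 206 (2011), 55--92.

\bibitem{He} C. Herz, \emph{On the mean inversion of Fourier and Hankel transforms}, Proc. Nat. Acad. Sci. U.S.A. 40 (1954), 996--999.

\bibitem{Jo} M. Jodeit, \emph{A note on Fourier multipliers}, Proc. Amer. Math. Soc. 27 (1971), 423--424.

\bibitem{Ka1} G. A. Karagulyan, \emph{On unboundedness of maximal operators for directional Hilbert transforms}, Proc. Amer. Math. Soc. 135 (2007), 3133--3141.

\bibitem{Ka2} G. A. Karagulyan, \emph{On the divergence of triangular and eccentrical spherical sums of double Fourier series}, arXiv:1502.05984.

\bibitem{dL} K. de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. 81 (1965), 364--379.

\bibitem{Mo} G. Mockenhaupt, \emph{A note on the cone multiplier}, Proc. Amer. Math. Soc. 117 (1993), 145--152.

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Wave front sets, local smoothing and Bourgain's circular maximal theorem}, Ann. of Math. 136 (1992), 207--218.

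\bibitem{OAI} OpenAI, \emph{Critical local smoothing for the three-dimensional wave equation}, preprint, September 24, 2026, github.com/openai/math.

\bibitem{RSSZ} L. Roncal, S. Shrivastava, K. Shuin and L. Zheng, \emph{The bilinear cone multiplier on $\R^2\times\R^2$}, arXiv:2605.19500.

\bibitem{Se} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988), 259--272.

\bibitem{So} C. D. Sogge, \emph{Propagation of singularities and maximal functions in the plane}, Invent. Math. 104 (1991), 349--376.

\bibitem{St} E. M. Stein, \emph{Some problems in harmonic analysis}, Proc. Sympos. Pure Math. 35, Part 1 (1979), 3--20.

\bibitem{Tao} T. Tao, \emph{On the maximal Bochner--Riesz conjecture in the plane for $p<2$}, Trans. Amer. Math. Soc. 354 (2002), 1947--1959.

\bibitem{Wa} X. Wang, \emph{Wave packet density in local smoothing: refinements and limitations}, arXiv:2609.34675.

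\bibitem{Wo} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. 10 (2000), 1237--1288.

\end{thebibliography}

\end{document}
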